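\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathbf i}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
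\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\by}{\mathbf y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\nF}[1]{\|#1\|_{\mathrm F}}
\newcommand{\ntr}[1]{\|#1\|_{\mathrm{tr}}}

\title{Spectral Fluctuations of Sparse Gram Matrices with a Variance Profile: A Short Proof by Column Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Wang, Pan and Jiang for linear spectral statistics of a Gram matrix $\bS_n=\bY_n\bY_n^*$ with a variance profile and a Bernoulli mask of density $s=q^2/n$. One argument covers real and complex entries, fixed $s$, and $s\to0$ with $q/n^{1/4}\to\infty$.

Starting from the deterministic equivalent of the resolvent, we insert the random columns one at a time. The log-determinant becomes a martingale minus half its quadratic variation, up to an explicit term and a small error. A single computation then gives the Gaussian limit, its covariance and its mean. The same expansion shows that no eigenvalue lies away from the deterministic support. The proof needs no truncation, no prior bound on $\|\bS_n\|$, no tightness argument for the resolvent process and no lower bound on the variances.
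\end{abstract}

\section{Introduction}

Let $\bY_n=(y_{ij})$ be a $p\times n$ matrix with independent entries
\begin{equation}\label{model}
y_{ij}=\frac{b_{ij}w_{ij}}{\sqrt{ns}},
\end{equation}
where $b_{ij}$ is Bernoulli with success probability $s=q^2/n$ and $w_{ij}$ is centered with variance $\sigma_{ij}^2$. Our subject is the fluctuation of the linear spectral statistics (LSS) $\Tr f(\bS_n)$ of the Gram matrix $\bS_n=\bY_n\bY_n^*$. In wireless communications, \eqref{model} describes a channel whose links have unequal strengths and fail at random. The mutual information of the channel is an LSS, so a central limit theorem (CLT) yields an approximation of the outage probability \cite{HLN08,WPJ}.

For sample covariance matrices, CLTs for LSS were proved by martingale methods \cite{BS04,PZ08,NY16} and by characteristic functions \cite{LP09}. Variance profiles were treated by moments in \cite{AZ06}, for the logarithm in \cite{HLN08}, and for polynomials in \cite{AJS}. Diluted adjacency matrices were studied in \cite{ST12}. Recent work deals with missing observations \cite{LPYZ} and, through cumulant expansions and local laws, with mesoscopic statistics of correlated Hermitian matrices \cite{EL26}.

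For the model \eqref{model} and analytic $f$, Wang, Pan and Jiang \cite[Theorem 3.3 and Corollary 3.5]{WPJ} found the mean and covariance of the Gaussian limit in two regimes:
\begin{enumerate}
\item[(1)] \emph{moderate sparsity}, where $s\in(0,1]$ is fixed;
\item[(2)] \emph{high sparsity}, where $s\to0$ and $q\ge n^\phi$ with $\phi>1/4$.
\end{enumerate}
Their proof follows the scheme of \cite{BS04}. It truncates the entries, bounds the spectral norm, proves a CLT for the centered resolvent trace, establishes tightness on a contour, and analyzes the mean separately. We reprove both results by another route. Let $\bV_k=\E\by_k\by_k^*$, where $\by_k$ is the $k$th column of $\bY_n$. The deterministic equivalent of $(\bS_n-z\bI)^{-1}$ has the form $(\sum_k\beta_k\bV_k-z\bI)^{-1}$, with scalars $\beta_k=\beta_k(z)$. We join the two matrices by
\begin{equation}\label{Gj}
\bG_j(z)=\Big(\sum_{k\le j}\by_k\by_k^*+\sum_{k>j}\beta_k\bV_k-z\bI\Big)^{-1},\qquad 0\le j\le n.
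\end{equation}

This shortens the proof in three ways. First, $\bG_j$ depends only on the first $j$ columns. We never have to take the conditional expectation of a resolvent, and both resolvent estimates that we need follow from a one-step identity and Gronwall's inequality. Second, $\log\det\bG_j$ telescopes, and its bias is read off from its quadratic variation, so the mean requires no separate probabilistic analysis. Third, although Gronwall's inequality gives constants of size $\exp(C|\Im z|^{-C})$, a sufficiently flat cutoff absorbs them. This removes the tightness argument. Applied to the test function $1$, it also replaces the norm bound.

Several ingredients have precedents. The closest precedent for \eqref{Gj} is the martingale interpolation used by Cheng and Montanari \cite{CM24} for first-order approximations in ridge regression with i.i.d.\ samples. It can also be viewed as a discrete form of the method of characteristics \cite{vSW19}. Expanding a log-determinant one vector at a time goes back to Girko \cite{Gir79}. The matrix $\bA$ below, its determinant and the positivity argument that controls it come from \cite{HLN08}. Flat cutoffs are a special case of Dyn'kin's extensions \cite{Dyn93}, almost analytic extensions were used for CLTs in \cite{NY16}, and excluding outliers through an expansion of the mean is an idea of Haagerup and Thorbj{\o}rnsen \cite{HT05}. Our only input from random matrix theory is the existence of the deterministic equivalent \cite{HLN07}, which is needed to state the theorem.

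Section~2 fixes the assumptions and records two elementary lemmas. Section~3 states the results. All proofs are given in the Appendix.

\section{The model and preliminaries}

\subsection{The model}

Throughout, $p/n\to c\in(0,\infty)$.

\begin{assumption}\label{ass1}
The $w_{ij}$ are independent, with $\E w_{ij}=0$, $\E|w_{ij}|^2=\sigma_{ij}^2$, $\E|w_{ij}|^4=\tilde\nu_4\sigma_{ij}^4$ and $\sup_{n,i,j}\E|w_{ij}|^8<\infty$. Either they are real, and we set $\kappa=1$, or they are complex with $\E w_{ij}^2=0$, and we set $\kappa=0$.
\end{assumption}

\begin{assumption}\label{ass2}
The $b_{ij}$ are i.i.d.\ Bernoulli with parameter $s=q^2/n\le1$, independent of $(w_{ij})$, and $\varepsilon_n:=\sqrt n/q^2\to0$.
\end{assumption}

We take $n$ so large that $\sqrt n\le q^2\le n$. Put
\[
v_{ij}=\frac{\sigma_{ij}^2}{n},\qquad \bV_j=\diag(v_{ij};\,i\le p),\qquad
c_{ij}=\E|y_{ij}|^4-(\kappa+2)v_{ij}^2=\frac{\tilde\nu_4-(\kappa+2)s}{nq^2}\,\sigma_{ij}^4 .
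\]
The assumptions give
\begin{equation}\label{mom}
\E|y_{ij}|^r\le\frac{C}{nq^{r-2}}\quad(2\le r\le8),\qquad |c_{ij}|\le\frac C{nq^2}.
\end{equation}

\subsection{Notations}

We write $[j]=\{1,\dots,j\}$, $\ii=\sqrt{-1}$ and $\bar\partial=\frac12(\partial_x+\ii\partial_y)$. The spectral, Frobenius and trace norms of a matrix are $\|\bB\|$, $\nF\bB$ and $\ntr\bB$, and $|\bB|$ is its entrywise modulus. For a matrix, $O(a)$ refers to the spectral norm. For a random variable, $\|X\|_r=(\E|X|^r)^{1/r}$, and $X=O_r(a)$ means $\|X\|_r\le Ca$. We let $\E_j$ be the conditional expectation given $\mathcal F_j=\sigma(\by_1,\dots,\by_j)$. A prime denotes $\dd/\dd z$.

Spectral parameters always lie in a fixed bounded set. The constant $C$ may depend on that set, but not on $n$, on indices or on the spectral parameters. When these are nonreal, $\eta$ is the minimum of $1$ and their distances to $\mathbb R$, and
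\[
K_0=C\eta^{-C},\qquad K=\exp(C\eta^{-C}).
\]
The values of $C$, $K_0$ and $K$ may change from line to line.

We use two facts about martingale differences $d_j$ \cite[Theorem 2.10 and Corollary 3.1]{HH80}. Burkholder's inequality gives $\|\sum d_j\|_4^2\le C\sum\|d_j\|_4^2$. The martingale CLT says that, for a real array with $\sum\E d_j^4\to0$ and $\sum\E_{j-1}d_j^2\to\nu$ in probability, where $\nu\ge0$ is constant, $\sum d_j$ converges weakly to $\mathcal N(0,\nu)$.

\subsection{Preliminary results}

The first lemma concerns the centered quadratic forms $\xi_j(\bB)=\by_j^*\bB\by_j-\Tr\bV_j\bB$.

\begin{lemma}\label{quad}
For deterministic complex matrices $\bB$ and $\bD$,
\begin{equation}\label{cov}
\E\,\xi_j(\bB)\xi_j(\bD)=\Tr\bV_j\bB\bV_j(\bD+\kappa\bD^T)+\sum_ic_{ij}B_{ii}D_{ii}.
\end{equation}
Moreover,
\begin{align}
\|\xi_j(\bB)\|_2&\le\frac{C\nF\bB}{\sqrt n\,q},&
|\E\,\xi_j(\bB)\xi_j(\bD)|&\le\frac{C\ntr\bB\|\bD\|}{nq^2},\label{q2}\\
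\|\xi_j(\bB)\|_4&\le\frac{C\|\bB\|}{q},&
|\E\,\xi_j(\bB)^3|&\le\frac{C\|\bB\|^3}{\sqrt n\,q^2}.\label{q4}
\end{align}
\end{lemma}

The second provides the cutoff that absorbs $K$.

\begin{lemma}\label{cut}
Let $\cK\subset\mathbb R$ be compact, let $\cU\supset\cK$ be open in $\mathbb C$, and let $N\ge1$. There is $\chi\in C_c^\infty(\cU)$ such that $\chi=1$ near $\cK$, $0\le\chi\le1$ on $\mathbb R$, $\chi(\bar z)=\overline{\chi(z)}$, and $|\bar\partial\chi(z)|\le C\exp(-|\Im z|^{-N})$.
\end{lemma}

\section{Main results}

\subsection{The deterministic equivalent}

By \cite[Theorem 2.4]{HLN07}, the system
\begin{equation}\label{dyson}
t_i(z)=\frac{-1}{z\,(1+\sum_jv_{ij}\tilde t_j(z))},\qquad
\tilde t_j(z)=\frac{-1}{z\,(1+\sum_iv_{ij}t_i(z))}
\end{equation}
has a unique solution in which $t_i$ and $\tilde t_j$ are Stieltjes transforms of probability measures $\varpi_i$ and $\tilde\varpi_j$ on $[0,\infty)$. Set $\pi_n=p^{-1}\sum_i\varpi_i$ and $\tilde\pi_n=n^{-1}\sum_j\tilde\varpi_j$. With $\bT=\diag(t_i)$ and $\beta_j=-z\tilde t_j$, the system reads
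\begin{equation}\label{dyson2}
\bT=\Big(\sum_j\beta_j\bV_j-z\bI\Big)^{-1},\qquad \beta_j=\frac1{1+\Tr\bV_j\bT}.
\end{equation}
Let $\gamma_l=\beta_l(z_1)\beta_l(z_2)$. Define an $n\times n$ matrix $\bA(z_1,z_2)$ and a $p\times p$ matrix $\acute\bA(z)$ by
\[
a_{lm}=\gamma_l\Tr\bV_l\bT(z_1)\bV_m\bT(z_2),\qquad
\acute a_{im}=t_i(z)^2\sum_jv_{ij}\beta_j(z)^2v_{mj}.
\]

\begin{lemma}\label{stab}
The functions $t_i$ and $\beta_j$ extend analytically to the complement of $\operatorname{supp}\pi_n$. If the spectral parameters are at distance at least $d\in(0,1]$ from this support, then $|t_i|$ and $|\beta_j|$ lie in $[d/C,C/d]$, and every entry of $\sum_{r\ge1}|\bA|^r$ and of $\sum_{r\ge1}|\acute\bA|^r$ is at most $Cd^{-C}/n$.
\end{lemma}

Consequently, for each $J\subset[n]$ the system
\begin{equation}\label{hsys}
h^J_{lm}=a_{lm}+\sum_{i\in J}a_{li}h^J_{im}
\end{equation}
has a unique solution. It is the sum of $a_{lj_1}a_{j_1j_2}\cdots a_{j_rm}$ over all paths from $l$ to $m$ whose $r\ge0$ interior vertices lie in $J$. It is analytic off $\operatorname{supp}\pi_n$ and bounded by $Cd^{-C}/n$. Splitting a path at its first interior visit to $j\notin J$ gives $h^{J\cup\{j\}}_{lm}=h^J_{lm}+h^J_{lj}h^{J\cup\{j\}}_{jm}$. Using this twice, we obtain
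\begin{equation}\label{hrec}
h^{J\cup\{j\}}_{lm}=h^J_{lm}+h^J_{lj}h^J_{jm}+O(d^{-C}n^{-3}).
\end{equation}
The same statements hold for $\acute h^J$, defined from $\acute\bA$.

From now on, $\cK$ is a compact subset of $\mathbb R$ that contains $\operatorname{supp}\pi_n$ for all large $n$, and $\cU\supset\cK$ is open in $\mathbb C$.

\begin{theorem}\label{out}
Under Assumptions \ref{ass1} and \ref{ass2}, the probability that $\bS_n$ has an eigenvalue outside $\cU$ is $O(\varepsilon_n)$.
\end{theorem}

\subsection{CLT in the moderate-sparsity regime}

A \emph{test function} is a real Borel function on $\mathbb R$ that agrees on $\cU\cap\mathbb R$ with an analytic function on $\cU$. A \emph{contour} is a fixed cycle in $\cU\setminus(\cK\cup\{0\})$ that winds once around each point of $\cK$ and not around any point outside $\cU$. With $F^{\bS_n}$ the empirical spectral distribution, let
\[
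L^c(f)=\sqrt p\,q\int f\,\dd\big[F^{\bS_n}-\pi_n\big]=\frac q{\sqrt p}\Big(\Tr f(\bS_n)-p\int f\,\dd\pi_n\Big).
\]
The covariance is built from
\[
\Psi(z_1,z_2)=\sum_jh^{[j-1]}_{jj},\qquad
\Theta(z_1,z_2)=\sum_{i,j}c_{ij}\gamma_j\,t_i(z_1)t_i(z_2).
\]
For the mean, take $z_1=z_2=z$ and put
\begin{gather}
W_j=\frac{\kappa\,h_{jj}^{[n]\setminus\{j\}}}{z^2\tilde t_j^2}+\sum_ic_{ij}t_i^2,\qquad
\widetilde W_i=\frac{\kappa\,\acute h_{ii}^{[p]\setminus\{i\}}}{z^2t_i^2}+\sum_jc_{ij}\tilde t_j^2,\label{W}\\
\theta_j=\frac{nq}{\sqrt p}\Big\{z^3\tilde t_j^2\sum_iv_{ij}t_i^3\widetilde W_i+z^2\tilde t_j^3W_j\Big\}.\label{theta}
\end{gather}

\begin{theorem}\label{main}
Suppose that Assumptions \ref{ass1} and \ref{ass2} hold with $s\in(0,1]$ fixed, and let $f_1,\dots,f_k$ be test functions. Then $(L^c(f_r))_{r\le k}$ is tight and the quantities $\mu_n$, $\nu_n$ below are bounded. Along every subsequence on which they converge, $(L^c(f_r))_{r\le k}$ converges weakly to the Gaussian vector with the limiting mean and covariance.
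\begin{enumerate}
\item The mean is
\[
\mu_n(f)=-\frac1{2\pi\ii}\oint_{\cC_1}f(z)\mathscr E_n(z)\,\dd z,\qquad \mathscr E_n=\frac1n\sum_j\psi_j,
\]
where $(\psi_j)$ is the unique solution of $\psi_j=\sum_ma_{jm}(z,z)\psi_m+\theta_j$.
\item The covariance is
\[
\nu_n(f,g)=-\frac1{4\pi^2}\oint_{\cC_1}\oint_{\cC_2}f(z_1)g(z_2)\mathscr V_n(z_1,z_2)\,\dd z_1\dd z_2,\qquad
\mathscr V_n=\frac{q^2}p\,\frac{\partial^2\{(\kappa+1)\Psi+\Theta\}}{\partial z_1\partial z_2}.
\]
\end{enumerate}
Here $\cC_1$ and $\cC_2$ are arbitrary contours.
\end{theorem}

\begin{remark}
This is Theorem 3.3 of \cite{WPJ}. By \eqref{hsys}, the quantities used there are
\[
H_{\ell j}=nh_{\ell j}^{[j-1]},\qquad
U_j=\frac{nh_{jj}^{[n]\setminus\{j\}}}{z^2\tilde t_j^2},\qquad
\tilde U_i=\frac{n\acute h_{ii}^{[p]\setminus\{i\}}}{z^2t_i^2},\qquad \bT^{(1)}=-z\bT,
\]
and inserting the value of $c_{ij}$ gives exactly their $\theta_j$ and $\mathscr V_n$. Since the profile is not assumed to converge, the set $\cK$ and the subsequences make precise the support and the $n$-dependent limit in their statement.

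We use $8$ moments instead of $8+\epsilon$, and we need neither their lower bound on the variances nor continuity of $f$ at zero. If $\pi_n$ has an atom at zero while the supports of $\tilde\pi_n$ stay away from zero, analyticity at zero is not needed either. Indeed, by Theorem \ref{out} for $\bY_n^*$, all eigenvalues of $\bS_n$ near zero then vanish with probability tending to one, so $f$ can be replaced there by the constant $f(0)$.
\end{remark}

\subsection{CLT in the high-sparsity regime}

When $s\to0$, only the terms containing $\tilde\nu_4$ survive, and the mean may diverge. Define $\mu_n^0$ and $\nu_n^0$ as $\mu_n$ and $\nu_n$, but with $\Psi$ and the first terms of $W_j$ and $\widetilde W_i$ deleted, and with $c_{ij}$ replaced by $\tilde\nu_4\sigma_{ij}^4/(nq^2)$. The following result contains Corollary 3.5 of \cite{WPJ}.

\begin{corollary}\label{high}
Suppose that Assumptions \ref{ass1} and \ref{ass2} hold with $s\to0$, and let $f_1,\dots,f_k$ be test functions. Then $(L^c(f_r)-\mu_n^0(f_r))_{r\le k}$ is tight and $\nu_n^0$ is bounded. Along every subsequence on which $\nu_n^0$ converges, this vector converges weakly to the centered Gaussian vector with the limiting covariance.
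\end{corollary}

\appendix
\section{Proofs}

\subsection{Proofs of the preliminary lemmas}

\begin{proof}[Proof of Lemma \ref{quad}]
Drop the index $j$ and write $\xi(\bB)=\xi_{\rm d}+\xi_{\rm o}$, where $\xi_{\rm d}=\sum_iB_{ii}(|y_i|^2-v_i)$ and $\xi_{\rm o}=\sum_{i\ne k}B_{ik}\bar y_iy_k$. By independence, the left side of \eqref{cov} equals
\[
\sum_{i\ne k}v_iv_kB_{ik}(D_{ki}+\kappa D_{ik})+\sum_i(\E|y_i|^4-v_i^2)B_{ii}D_{ii}.
\]
This is \eqref{cov}, and \eqref{q2} follows from it and \eqref{mom}.

For \eqref{q4}, let $\|\bB\|=1$, so that $\nF\bB\le C\sqrt n$. The terms of $\xi_{\rm d}$ are independent and centered, so \eqref{mom} gives $\E|\xi_{\rm d}|^4\le C(q^{-6}+q^{-4})$ and $|\E\xi_{\rm d}^3|\le Cq^{-4}$. Apply Burkholder's inequality twice to each of the sums over $i<k$ and $i>k$ in $\xi_{\rm o}$. This gives $\|\xi_{\rm o}\|_4\le C\nF\bB\max_i\|y_i\|_4^2\le C/q$, and the first bound follows. Finally, $\|\xi_{\rm o}\|_2\le C/\sqrt n$, so
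\[
\E|\xi^3-\xi_{\rm d}^3|\le C\|\xi_{\rm o}\|_2\big(\|\xi\|_4^2+\|\xi_{\rm d}\|_4^2\big)\le \frac{C}{\sqrt n\,q^2}.
\]
Since $q^2\ge\sqrt n$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cut}]
Fix an integer $k>N$. Call a smooth function \emph{flat} if, on each compact set, its $\bar\partial$-derivative is $O(\exp(-|\Im z|^{-k}/C))$ for some $C$. Flatness is preserved by sums, products, quotients with nonvanishing denominator, and real affine substitutions.

Let $\vartheta:\mathbb R\to[0,1]$ be smooth, even, supported in $(-1,1)$ and equal to $1$ near $0$. Choose $a>0$ so small that $\Re(z^{-k})\ge|z|^{-k}/2$ when $|\Im z|<a\Re z$. Set
\[
\varphi(z)=\exp(-z^{-k})\,\vartheta\Big(\frac{\Im z}{a\Re z}\Big)\quad\text{if }\Re z>0,\qquad \varphi(z)=0\quad\text{otherwise}.
\]
This function is smooth. It is flat because $\bar\partial\varphi$ vanishes unless $|z|\le C|\Im z|$, and is $O(|z|^{-1}\exp(-|z|^{-k}/2))$ there. On a thin horizontal strip, define $g=0$ for $\Re z\le0$, $g=1$ for $\Re z\ge1$, and $g(z)=\varphi(z)/(\varphi(z)+\varphi(1-z))$ in between. Then $g$ is flat, with values in $[0,1]$ on $\mathbb R$.

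Cover $\cK$ by finitely many intervals $(x_r,\tilde x_r)$ such that, for some $\delta>0$, the intervals $[x_r-\delta,\tilde x_r+\delta]$ are disjoint and contained in $\cU$. For small $\delta_1>0$, the function
\[
\chi(z)=\vartheta\Big(\frac{\Im z}{\delta_1}\Big)\sum_r g\Big(1+\frac{z-x_r}\delta\Big)\,g\Big(1+\frac{\tilde x_r-z}\delta\Big)
\]
is flat and has all the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Each $\varpi_i$ is carried by $\operatorname{supp}\pi_n$, so $|t_i|\le1/d$. By \eqref{dyson2},
\[
\sum_i(1+zt_i)=\sum_{i,j}v_{ij}t_i\beta_j=\sum_j(1+z\tilde t_j).
\]
Hence $p\pi_n$ and $n\tilde\pi_n$ agree away from the origin. It follows that
$\beta_j=\tilde\varpi_j(\{0\})+\int_{x>0}z(z-x)^{-1}\tilde\varpi_j(\dd x)$
is analytic off $\operatorname{supp}\pi_n$, with $|\beta_j|\le C/d$. Now \eqref{dyson2} bounds $1/|t_i|$ and $1/|\beta_j|$ by $C/d$.

Let $\rho_i(z)=\int|x-z|^{-2}\varpi_i(\dd x)$, so that $d^2/C\le|t_i|^2\le\rho_i\le d^{-2}$. Taking imaginary parts in \eqref{dyson2} and dividing by $\Im z$ gives
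\[
|t_i|^2\sum_{j,k}v_{ij}|\beta_j|^2v_{kj}\,\rho_k=\rho_i-|t_i|^2\le(1-d^4/C)\rho_i.
\]
By continuity this also holds for real $z$ off the support. Put $\bV=(v_{ij})$, $\bD=|\bT(z_1)\bT(z_2)|$, $\boldsymbol\Gamma=\diag(|\gamma_j|)$ and $\bP=\bD\bV\boldsymbol\Gamma\bV^T$. By the Cauchy--Schwarz inequality, the vector $x_i=\sqrt{\rho_i(z_1)\rho_i(z_2)}$ satisfies $\bP x\le(1-d^4/C)x$ entrywise. Thus the row sums of $\bP^r$ are at most $Cd^{-4}(1-d^4/C)^r$. Entrywise, we have $|\bA|^{r+1}\le\boldsymbol\Gamma\bV^T\bP^r\bD\bV$ and, when $z_1=z_2$, $|\acute\bA|^{r+1}\le\bP^r\bP$. Since $v_{ij}\le C/n$, summing over $r\ge0$ completes the proof.
\end{proof}

\subsection{The interpolation}

In this subsection and the next, the spectral parameters are nonreal. The matrices \eqref{Gj} run from $\bG_0=\bT$ to $\bG_n=\bQ:=(\bS_n-z\bI)^{-1}$. Removing the $j$th term gives the $\mathcal F_{j-1}$-measurable matrix
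\[
\bR_j=(\bG_j^{-1}-\by_j\by_j^*)^{-1}=(\bG_{j-1}^{-1}-\beta_j\bV_j)^{-1}.
\]
Define
\[
\zeta_j=\beta_j\xi_j(\bR_j),\qquad \delta_j=\beta_j\Tr\bV_j(\bR_j-\bT),\qquad u_j=\zeta_j+\delta_j.
\]
The $\zeta_j$ are martingale differences, $\delta_j$ is $\mathcal F_{j-1}$-measurable, and \eqref{dyson2} gives $1+u_j=\beta_j(1+\by_j^*\bR_j\by_j)$.

We first record deterministic bounds. Let $\Im z>0$, the other case being conjugate, and consider
\[
\bM=\mathbf Z+\sum_k\tau_k\beta_k\bV_k-z\bI,\qquad \mathbf Z\succeq0,\quad \tau_k\in[0,1].
\]
Since $\Im\beta_k\le0$ and $\Im\tilde t_k\ge0$, we have $\Im\bM\preceq-\eta\bI$ and $\Im(\bM/z)\preceq0$. Therefore $\|\bM^{-1}\|\le1/\eta$ and $\Im(z\bM^{-1})\succeq0$. This applies to $\bG_j$, $\bR_j$ and $\bT$. In particular, for $\tau\in[0,1]$,
\[
\frac{z(1+\tau u_j)}{\beta_j}=z+(1-\tau)z\Tr\bV_j\bT+\tau z\,\by_j^*\bR_j\by_j
\]
has imaginary part at least $\eta$. Together with Lemma \ref{stab}, this shows that
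\begin{equation}\label{apriori}
\|\bG_j\|,\ \|\bR_j\|,\ |\beta_j|,\ |\delta_j|,\ |1+\tau u_j|^{-1}\le K_0 .
\end{equation}
The Sherman--Morrison formula and the resolvent identity give
\begin{equation}\label{step}
\bG_j=\bR_j-\frac{\beta_j}{1+u_j}\bR_j\by_j\by_j^*\bR_j,\qquad
\bG_{j-1}=\bR_j-\beta_j\bR_j\bV_j\bR_j+O(K_0n^{-2}).
\end{equation}
In particular, $\|\bR_j-\bG_{j-1}\|\le K_0/n$.

\begin{lemma}\label{one}
We have $\|\delta_j\|_2\le K/q^2$ and $\|u_j\|_4\le K/q$. For deterministic $\bB$,
\[
\|\Tr\bB(\bR_j-\bT)\|_2\le K\big(\nF\bB/q+\ntr\bB/q^2\big).
\]
\end{lemma}

\begin{proof}
Let $\bB$ be $\mathcal F_{j-1}$-measurable, and put $m=\beta_j\Tr\bV_j\bR_j\bB\bR_j$ and $\bB_j=\beta_j(m\bR_j-\bR_j\bB\bR_j)$. Since $|m|\le K_0\ntr\bB/n\le K_0\nF\bB/\sqrt n$, we have $\ntr{\bB_j}\le K_0\ntr\bB$ and $\nF{\bB_j}\le K_0\nF\bB$. By \eqref{step},
\begin{align}
\Tr\bB(\bG_j-\bG_{j-1})&=m-\frac{m+\beta_j\xi_j(\bR_j\bB\bR_j)}{1+u_j}+O\Big(\frac{K_0\ntr\bB}{n^2}\Big)\notag\\
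&=\omega_j+O\Big(\frac{K_0\ntr\bB}{n}\Big(|\delta_j|+\frac1n\Big)\Big),\qquad \omega_j:=\frac{\xi_j(\bB_j)}{1+u_j}.\label{incr}
\end{align}
By \eqref{q2} and \eqref{apriori},
\begin{equation}\label{omega}
\E_{j-1}|\omega_j|^2\le K_0\nF\bB^2/(nq^2).
\end{equation}
To bound the drift, write $(1+u_j)^{-1}=1-u_j+u_j^2/(1+u_j)$. The first term contributes nothing to $\E_{j-1}\omega_j$. The second contributes $-\E_{j-1}\xi_j(\bB_j)\zeta_j$, which is bounded by \eqref{q2}. For the third, use the Cauchy--Schwarz inequality and $(\E_{j-1}|u_j|^4)^{1/2}\le K_0(q^{-2}+|\delta_j|)$, which follows from \eqref{q4} and \eqref{apriori}. Thus
\[
|\E_{j-1}\omega_j|\le \frac{K_0\ntr\bB}{nq^2}+\frac{K_0\nF\bB}{\sqrt n\,q}\big(q^{-2}+|\delta_j|\big).
\]
Now let $\bB$ be deterministic and sum \eqref{incr} over $j<k$. The terms $\omega_j-\E_{j-1}\omega_j$ are orthogonal and $\|\bR_k-\bG_{k-1}\|\le K_0/n$, so
\begin{equation}\label{gron}
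\|\Tr\bB(\bR_k-\bT)\|_2\le K_0\Big\{\frac{\nF\bB}q+\Big(\frac{\ntr\bB}n+\frac{\nF\bB}{\sqrt n\,q}\Big)\Big(\frac n{q^2}+\sum_{j<k}\|\delta_j\|_2\Big)\Big\}.
\end{equation}
For $\bB=\bV_k$ this gives $\|\delta_k\|_2\le K_0q^{-2}+(K_0/n)\sum_{j<k}\|\delta_j\|_2$. Gronwall's inequality yields $\|\delta_k\|_2\le K_0e^{K_0}q^{-2}$. Inserting this in \eqref{gron} and using $\sqrt n\le q^2$ proves the last claim. Finally, $\|\zeta_j\|_4\le K_0/q$ by \eqref{q4}, and $\|\delta_j\|_4^2\le K_0\|\delta_j\|_2$ by \eqref{apriori}.
\end{proof}

Below, a hat means evaluation at $z_2$, and no hat means evaluation at $z_1$.

\begin{lemma}\label{two}
We have $\gamma_j\Tr\bV_j\bR_j\bV_j\hat\bR_j=h_{jj}^{[j-1]}+O_1(K/(nq))$.
\end{lemma}

\begin{proof}
Let $X^j_{lm}=\gamma_l\Tr\bV_l\bG_j\bV_m\hat\bG_j$, so that $X^0_{lm}=a_{lm}=h^\emptyset_{lm}$ and $|X^j_{lm}|\le K_0/n$. We show that $X^j$ obeys the recursion \eqref{hrec}. With $\boldsymbol\Delta=\bG_j-\bG_{j-1}$,
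\[
X^j_{lm}-X^{j-1}_{lm}=\gamma_l\big\{\Tr(\bV_m\hat\bG_{j-1}\bV_l)\boldsymbol\Delta+\Tr(\bV_l\bG_{j-1}\bV_m)\hat{\boldsymbol\Delta}+\Tr\bV_l\boldsymbol\Delta\bV_m\hat{\boldsymbol\Delta}\big\}.
\]
The matrices in parentheses are $\mathcal F_{j-1}$-measurable and $O(K_0n^{-2})$. By \eqref{incr}, \eqref{omega} and Lemma \ref{one}, the first two traces are $O_1(K/(n^2q))$. By \eqref{step}, the third equals
\[
\frac{\gamma_j}{(1+u_j)(1+\hat u_j)}\,(\by_j^*\hat\bR_j\bV_l\bR_j\by_j)(\by_j^*\bR_j\bV_m\hat\bR_j\by_j)+O\big(K_0n^{-3}(1+\|\by_j\|^2)\big).
\]
By \eqref{q4}, each quadratic form is its conditional mean, which is $O(K_0/n)$, plus $O_4(K_0/(nq))$. The prefactor is $\gamma_j+O_4(K/q)$, and $\E\|\by_j\|^2\le C$. Replacing $\bR_j$ by $\bG_{j-1}$ in the conditional means, we obtain
\[
X^j_{lm}=X^{j-1}_{lm}+X^{j-1}_{lj}X^{j-1}_{jm}+O_1\big(K/(n^2q)\big).
\]
Subtract \eqref{hrec} with $J=[j-1]$. Since $X$ and $h$ are both bounded by $K_0/n$, the error $e_j=\max_{l,m}\|X^j_{lm}-h^{[j]}_{lm}\|_1$ satisfies
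\[
e_0=0,\qquad e_j\le(1+K_0/n)e_{j-1}+K/(n^2q).
\]
Hence $e_j\le K/(nq)$. The left side in the lemma is $X_{jj}^{j-1}+O(K_0n^{-2})$, so the claim follows.
\end{proof}

\subsection{Expansion of the log-determinant}

Let $\mathscr B_n(z)=\frac12\frac{\dd}{\dd z}\{\kappa\Psi(z,z)+\Theta(z,z)\}$.

\begin{proposition}\label{exp}
We have
\begin{align}
\sum_j\E_{j-1}\zeta_j(z_1)\zeta_j(z_2)&=(\kappa+1)\Psi(z_1,z_2)+\Theta(z_1,z_2)+O_1(K\varepsilon_n),\label{qv}\\
\Tr\bQ(z)-\Tr\bT(z)&=-\sum_j\zeta_j'(z)+\mathscr B_n(z)+O_1(K\varepsilon_n).\label{trexp}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: the quadratic variation.} In the real case $\bR_j^T=\bR_j$. In both cases, therefore, \eqref{cov} gives
\[
\E_{j-1}\zeta_j\hat\zeta_j=(\kappa+1)\gamma_j\Tr\bV_j\bR_j\bV_j\hat\bR_j+\gamma_j\sum_ic_{ij}[\bR_j]_{ii}[\hat\bR_j]_{ii}.
\]
By Lemma \ref{two}, the first terms sum to $(\kappa+1)\Psi+O_1(K/q)$. In the second term write $[\bR_j]_{ii}=t_i+\epsilon_i$ and $[\hat\bR_j]_{ii}=\hat t_i+\hat\epsilon_i$. Lemma \ref{one} gives $\|\epsilon_i\|_2,\|\hat\epsilon_i\|_2\le K/q$, so $\sum_ic_{ij}\epsilon_i\hat\epsilon_i=O_1(Kq^{-4})$. The same lemma with $\bB=\diag(c_{ij}\hat t_i;\,i\le p)$ gives $\sum_ic_{ij}\hat t_i\epsilon_i=O_1(Kq^{-4})$, and the other linear term is treated alike. As $1/q$ and $n/q^4$ are at most $\varepsilon_n$, summing over $j$ proves \eqref{qv}.

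\emph{Step 2: telescoping.} By \eqref{apriori} and the bound on $\bM^{-1}$, the functions
\[
\log(1+u_j)=\int_0^1\frac{u_j\,\dd\tau}{1+\tau u_j},\qquad
\Lambda_j=\int_0^1\Tr\beta_j\bV_j(\bR_j^{-1}+\tau\beta_j\bV_j)^{-1}\dd\tau
\]
are analytic off $\mathbb R$. Their exponentials are $\beta_j\det\bR_j/\det\bG_j$ and $\det\bR_j/\det\bG_{j-1}$. Hence
\[
\mathcal L=\sum_j\big\{\log(1+u_j)-\Lambda_j+\beta_j\Tr\bV_j\bT\big\}
\]
satisfies
\[
e^{\mathcal L}=\det(\bS_n-z\bI)\prod_it_i\prod_j\beta_j\cdot\exp\Big(\sum_{i,j}v_{ij}t_i\beta_j\Big).
\]
By \eqref{dyson2}, $t_i'/t_i=t_i(1-\sum_jv_{ij}\beta_j')$ and $\beta_j'/\beta_j=-\beta_j\sum_iv_{ij}t_i'$. Taking the logarithmic derivative, we find
\begin{equation}\label{Lprime}
\mathcal L'=\Tr\bT-\Tr\bQ .
\end{equation}

\emph{Step 3: Taylor expansion.} The resolvent identity gives
\[
\Lambda_j=\beta_j\Tr\bV_j\bR_j-\tfrac12\beta_j^2\Tr\bV_j\bR_j\bV_j\bR_j+O(K_0n^{-2}).
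\]
Put $r_j=\log(1+u_j)-u_j$. The terms $\delta_j$ cancel in $\mathcal L$, and Lemma \ref{two} yields
\[
\mathcal L=\sum_j\zeta_j+\sum_jr_j+\tfrac12\Psi(z,z)+O_1(K\varepsilon_n).
\]
By \eqref{apriori}, for every value of $u_j$,
\[
|r_j|\le K_0|u_j|^2,\qquad \big|r_j+\tfrac12u_j^2-\tfrac13u_j^3\big|\le K_0|u_j|^4.
\]
The first bound, Lemma \ref{one} and orthogonality give $\|\sum_j(r_j-\E_{j-1}r_j)\|_2\le K\sqrt n/q^2=K\varepsilon_n$. Next,
\[
\E_{j-1}u_j^2=\E_{j-1}\zeta_j^2+\delta_j^2,\qquad
\E_{j-1}u_j^3=\E_{j-1}\zeta_j^3+3\delta_j\E_{j-1}\zeta_j^2+\delta_j^3.
\]
The second bound, \eqref{q4} and Lemma \ref{one} then give
$\E_{j-1}r_j=-\frac12\E_{j-1}\zeta_j^2+O_1(K/(\sqrt n\,q^2))$.
Summing over $j$ and using \eqref{qv}, we arrive at
\[
\mathcal L=\sum_j\zeta_j-\tfrac12\{\kappa\Psi(z,z)+\Theta(z,z)\}+O_1(K\varepsilon_n).
\]
All terms are analytic in $z$. Differentiating by Cauchy's formula on a circle of radius $\eta/2$ only changes the constants in $K$. Now \eqref{trexp} follows from \eqref{Lprime}.
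\end{proof}

In the same way, we may differentiate \eqref{qv} in $z_1$ and $z_2$, and $\|\zeta_j'\|_4\le K_0/q$.

\subsection{Proofs of Theorems \ref{out} and \ref{main} and Corollary \ref{high}}

Steps 1 to 4 use only Assumptions \ref{ass1} and \ref{ass2}. We may assume that $\cU$ is bounded.

\medskip\noindent\emph{Step 1: from resolvents to test functions.}
Take $\chi$ from Lemma \ref{cut}, with $N$ so large that $\int K|\bar\partial\chi|\,\dd^2z<\infty$ for each of the finitely many constants $K$ above, viewed as a function of $\Im z$. A constant $K$ for two spectral parameters is at most the product of two such functions. For a test function $f$, set
\[
\langle f,F\rangle=\frac1\pi\int_{\mathbb C}f(z)\,\bar\partial\chi(z)\,F(z)\,\dd^2z .
\]
The Cauchy--Pompeiu formula gives $\langle f,(x-\cdot)^{-1}\rangle=(f\chi)(x)$ for all real $x$. If $F$ is analytic off $\cK$, Green's formula gives, for any contour $\cC$,
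\begin{equation}\label{green}
\langle f,F\rangle=-\frac1{2\pi\ii}\oint_{\cC}f(z)F(z)\,\dd z.
\end{equation}
Both $\Psi$ and $\Theta$ are analytic off $\cK$ in each variable. Integrating \eqref{trexp} therefore yields
\begin{equation}\label{master}
\Tr(f\chi)(\bS_n)-p\int f\,\dd\pi_n=\sum_jZ_j(f)-\frac1{2\pi\ii}\oint_{\cC_1}f\mathscr B_n\,\dd z+O_1(\varepsilon_n),
\end{equation}
where $Z_j(f)=-\langle f,\zeta_j'\rangle$. The $Z_j(f)$ are martingale differences. They are real because $f\chi$ and $\zeta_j$ commute with complex conjugation.

\medskip\noindent\emph{Step 2: no outliers.}
Take $f=1$ in \eqref{master}. The contour integral vanishes, since $\mathscr B_n$ is the derivative of a function analytic off $\cK$. Taking expectations gives $\E\Tr(1-\chi)(\bS_n)=O(\varepsilon_n)$. The function $1-\chi$ is nonnegative on $\mathbb R$ and equals $1$ outside $\cU$, so Markov's inequality proves Theorem \ref{out}.

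Apply that theorem to a neighborhood of $\cK$ on which $\chi=1$. It shows that $\Tr f(\bS_n)=\Tr(f\chi)(\bS_n)$ with probability $1-O(\varepsilon_n)$.

\medskip\noindent\emph{Step 3: the Gaussian limit.}
We have $\|Z_j(f)\|_4\le C/q$. By the differentiated form of \eqref{qv} and by \eqref{green} in each variable,
\[
\frac{q^4}{p^2}\sum_j\E Z_j(f)^4\le\frac Cn,\qquad
\frac{q^2}p\sum_j\E_{j-1}Z_j(f)Z_j(g)=\nu_n(f,g)+O_1(\varepsilon_n).
\]
On compact sets off $\cK$ we have $|\Psi|\le C$ and $|\Theta|\le Cn/q^2$, so $\nu_n$ is bounded. The martingale CLT and the Cram\'er--Wold device show that the vector $(qp^{-1/2}\sum_jZ_j(f_r))_{r\le k}$ is tight, and converges to the centered Gaussian vector with covariance $\lim\nu_n$ along every subsequence on which this limit exists.

\medskip\noindent\emph{Step 4: the form of the mean.}
We claim that, uniformly on $\cC_1$,
\begin{equation}\label{ident}
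\mathscr E_n=\frac q{\sqrt p}\,\mathscr B_n+O(1/n).
\end{equation}
This is a deterministic computation with $z_1=z_2=z$. Put $\alpha_i=-zt_i$, so that $\alpha_i\tilde t_j=t_i\beta_j$. By Lemma \ref{stab}, $|\alpha_i|$ and $|\tilde t_j|$ are bounded above and below near $\cC_1$. The system \eqref{dyson} reads $1/\alpha_i=1+\sum_jv_{ij}\tilde t_j$ and $1/\tilde t_j=\sum_iv_{ij}\alpha_i-z$. Differentiating it gives
\[
\alpha_i'=-\alpha_i^2\sum_jv_{ij}\tilde t_j',\qquad x_j=1+\sum_lx_la_{lj},\quad\text{where }x_j=\tilde t_j'/\tilde t_j^2.
\]
Hence $\sum_j\psi_j=x^T(\bI-\bA)\psi=\sum_jx_j\theta_j$. By \eqref{theta} and \eqref{W},
\begin{align}
\frac{\sqrt p}q\,\mathscr E_n&=\sum_i\alpha_i\alpha_i'\widetilde W_i+\sum_jz^2\tilde t_j\tilde t_j'W_j\notag\\
&=\frac12\frac{\dd}{\dd z}\Theta(z,z)+\kappa\Big\{\sum_i\frac{\alpha_i'}{\alpha_i}\,\acute h_{ii}^{[p]\setminus\{i\}}+\sum_j\frac{\tilde t_j'}{\tilde t_j}\,h_{jj}^{[n]\setminus\{j\}}\Big\}.\label{braces}
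\end{align}
By \eqref{hrec}, replacing the two index sets by $[p]$ and $[n]$ changes the braces by $O(1/n)$. Now $h^{[n]}=\bA(\bI-\bA)^{-1}$ and $\acute h^{[p]}=\acute\bA(\bI-\acute\bA)^{-1}$, where
\[
\bA=\diag(\tilde t_j^2)\,\bV^T\diag(\alpha_i^2)\,\bV,\qquad
\acute\bA=\diag(\alpha_i^2)\,\bV\diag(\tilde t_j^2)\,\bV^T.
\]
After this replacement, the product rule and cyclicity of the trace show that the braces equal
\[
\tfrac12\Tr(\bI-\bA)^{-1}\bA'=-\tfrac12\big(\log\det(\bI-\bA)\big)'.
\]
Taking successive Schur complements gives $\det(\bI-\bA)=\prod_j(1-h_{jj}^{[j-1]})$. Since $h_{jj}^{[j-1]}$ and its derivative are $O(1/n)$ on $\cC_1$, the braces in \eqref{braces} equal $\frac12\frac{\dd}{\dd z}\Psi(z,z)+O(1/n)$. This proves \eqref{ident}.

\medskip\noindent\emph{Step 5: end of the proof.}
Multiply \eqref{master} by $q/\sqrt p\le C$. By Steps 2 and 4,
\[
L^c(f)-\mu_n(f)-\frac q{\sqrt p}\sum_jZ_j(f)\longrightarrow0\quad\text{in probability}.
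\]
If $s$ is fixed, $\mathscr B_n$ is bounded on $\cC_1$, so $\mu_n$ is bounded, and Step 3 gives Theorem \ref{main}.

Suppose now that $s\to0$. The terms dropped in the definition of $\mu_n^0$ change $W_j$ and $\widetilde W_i$ by $O(1/n)$. They therefore change $\theta_j$, and by Lemma \ref{stab} also $\psi_j$, by $O(q/\sqrt p)=O(\sqrt s)$. The terms dropped in the definition of $\nu_n^0$ change $(\kappa+1)\Psi+\Theta$ by $O(1)$, hence $\mathscr V_n$ by $O(s)$. Thus $\mu_n-\mu_n^0\to0$ and $\nu_n-\nu_n^0\to0$, and Step 3 gives Corollary \ref{high}.\qed

\end{document}
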